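\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\Rp{\mathbb{R}^4\setminus\{0\}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Self-dual deformations of Hopf manifolds of split signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all self-dual conformal structures of signature $(2,2)$ near a Hopf manifold, that is, near the quotient of a punctured self-dual $\R^4$ by a conformal contraction. Although the self-duality equations are ultrahyperbolic, every smooth small deformation is again a Hopf manifold, given by a metric with polynomial coefficients. The deformations are parametrized by a finite dimensional real algebraic set. For a flat Hopf manifold with semisimple holonomy they are all conformally flat if and only if the eigenvalues of the contraction satisfy no resonance relation from an explicit list. In particular, every para-hyperhermitian metric near the standard one on a quaternionic Hopf surface is conformally flat. We also show that this rigidity can fail in any given class $C^k$.
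\end{abstract}

\parindent 0cm
\parskip .06in

\section{Introduction}

Self-dual metrics of signature $(2,2)$ are the vacua of the $N=2$ string \cite{OV} and the source of many integrable systems \cite{DW}. Their linearized equations are ultrahyperbolic, so one expects solutions to depend on arbitrary functions, even on a compact manifold. The known deformation results support this. LeBrun and Mason \cite{LM} proved that the self-dual conformal structures near the standard one on $S^2\times S^2$ correspond to arbitrary small deformations of $\mathbb{RP}^3$ in $\mathbb{CP}^3$. Kamada \cite{Kamada} found para-hyperk\"ahler metrics depending on a function on tori and primary Kodaira surfaces. Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY} studied the larger class of para-hyperhermitian metrics, all of which are self-dual. One of their main conclusions is that these come in infinite dimensional families on most surfaces that carry them, the quaternionic Hopf surfaces included.

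In this paper we show that Hopf manifolds behave in the opposite way, and we do so among all self-dual metrics, with no complex structure assumed. Let $G$ be a smooth self-dual metric of signature $(2,2)$ on $\R^4$, and let $B$ be an orientation preserving linear contraction which is conformal for $G$. We call $(\Rp,[G])/\langle B\rangle$ a {\it self-dual Hopf manifold}. It is diffeomorphic to $S^1\times S^3$. Our main result (Theorem \ref{main}) is the following.

{\it Every self-dual conformal structure sufficiently close to that of a self-dual Hopf manifold is again a self-dual Hopf manifold, and its metric $G$ has polynomial coefficients.}

Theorem \ref{local} gives a finite dimensional algebraic family containing all these deformations. This is an analog of the deformation theory of complex Hopf manifolds \cite{KS, Haefliger}, but here there is no elliptic complex behind it. As far as we know, it gives the first compact self-dual manifolds of split signature whose local moduli space is finite dimensional.

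In the definite case a self-dual metric on $S^1\times S^3$ is conformally flat, because the signature is the integral of $|W^+|^2$ up to a factor. In split signature both this argument and its conclusion fail. Indeed, the four-dimensional counterexamples of Frances \cite{Frances} to the pseudo-Riemannian Lichnerowicz conjecture are non-flat self-dual Hopf manifolds. They are the earlier work closest to ours. Our theorem shows that polynomial metrics of this kind account for all non-flat deformations.

Section 2 fixes notation. In Section 3 we construct the polynomial models and find the resonances for which non-flat ones exist. Section 4 contains the substitute for ellipticity. Along every null geodesic of a flat Hopf manifold the momentum is unbounded, and this gives an a priori estimate for wave operators in Sobolev spaces of high order. In Section 5 we solve the linearized equations by showing that the curvature of a solution extends across the origin. The main theorem is proved in Section 6. In Section 7 we apply it to para-hyperhermitian surfaces, where it corrects the Hopf case of \cite[Theorem 9]{DGMY}, and we show that infinite differentiability is essential.

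Our results are local in the space of metrics. They do not classify all self-dual structures on $S^1\times S^3$. They also leave open the conjecture of \cite{DGMY} that Inoue surfaces of type $S^0$ carry no para-hyperhermitian structure, and the same question for K3 surfaces.

\section{Preliminaries}

Identify the split quaternions with the real $2\times2$ matrices, oriented and endowed with the flat metric
$$g_0=dx_1dy_2-dx_2dy_1 .$$
Let $CO$ be the group of orientation preserving linear maps $B$ with $B^*g_0=\rho^2g_0$ for some $\rho>0$. The complexification of $(\R^4)^*$ is a product $E_+\otimes E_-$ of two-dimensional spaces, and $\Lambda^2_\pm=S^2E_\pm$. We choose the orientation so that $dx_2\wedge dy_2\in\Lambda^2_+$. An element of $CO$ acts as $\rho\,B_+\otimes B_-$ with $B_\pm\in SL(E_\pm)$. We write $a^{\pm1}$ and $b^{\pm1}$ for the eigenvalues of $B_+$ and $B_-$. On symmetric $2$-tensors we use the action
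$$B\cdot h=\rho^{-2}B^*h .$$
A {\it contraction} is a linear map whose eigenvalues have modulus less than $1$. For a contraction $A\in CO$, let $M_A$ be the conformally flat manifold $(\Rp,[g_0])/\langle A\rangle$.

The Weyl tensor $W=W^++W^-$ is regarded as a tensor of type $(3,1)$. A metric is {\it self-dual} if $W^-=0$. Let $L=L^++L^-$ be the linearization of $W$ at $g_0$, acting on trace-free symmetric tensors. Let $K$ be the conformal Killing operator, so that $KY$ is the trace-free part of $\mathcal{L}_Yg_0$. These operators have constant coefficients, and they descend to $M_A$. We use three classical facts.

\begin{enumerate}
\item[(a)] On a connected open set, $\ker K$ is the conformal algebra $\mathfrak{so}(3,3)$. On a simply connected open set, $Lh=0$ if and only if $h=KY$ for some $Y$. This is the linear Weyl--Schouten theorem.

\item[(b)] The symbol of $L^-$ is surjective at non-null covectors. This is the complexified form of the ellipticity of the deformation complex in \cite{AHS}.

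\item[(c)] A metric $g$ determines the normal tractor connection $\nabla$ on $\R\oplus TM\oplus\R$ \cite{BEG}. Its coefficients involve two derivatives of $g$. The components of its curvature $F(g)$ are $W$ and the divergence of $W$. The anti-self-dual part $F^-(g)$ is made of $W^-$ and its divergence.
\end{enumerate}

Let $P_g=d^\nabla\delta^\nabla+\delta^\nabla d^\nabla$ act on $2$-forms with values in the endomorphisms of the tractor bundle. Its principal symbol is $g^{-1}(\xi,\xi)\,Id$, and its coefficients involve at most three derivatives of $g$. The Bianchi identity gives $d^\nabla F=0$ and $d^\nabla{*F}=-2d^\nabla F^-$. Hence
\begin{equation}\label{wave}
P_gF(g)=D_gW^-(g),
\end{equation}
where $D_g$ is a linear differential operator depending smoothly on a finite jet of $g$.

\begin{lm}\label{symbol}
For every real $\xi\neq0$, null or not, the symbol of $K$ at $\xi$ is injective, and its image is the kernel of the symbol of $L$.
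\end{lm}
{\bf Proof}. A symmetric product of two covectors has rank at most $2$, so it is not a non-zero multiple of $g_0$. This gives injectivity. Suppose that the symbol of $L$ kills $h_0$. By (a), $h_0e^{\xi\cdot x}=KY$ for some $Y$. The span of $Y$ and $\mathfrak{so}(3,3)$ is finite dimensional and invariant under translations, which act unipotently on $\mathfrak{so}(3,3)$. So we may choose $Y$ to be an eigenvector, that is, $Y=Y_0e^{\xi\cdot x}$. Thus $h_0$ is in the image of the symbol of $K$. The other inclusion follows from $LK=0$. {\it Q.E.D.}

\section{Polynomial self-dual metrics and resonances}

Fix a semisimple contraction $A\in CO$, and let $Z$ be its centralizer in $CO$.

Let $\cS_m$ be the space of trace-free symmetric $2$-tensors whose coefficients are homogeneous polynomials of degree $m$. For $m\geq2$, the operator $L^-$ maps $\cS_m$ onto the anti-self-dual Weyl tensors with homogeneous coefficients of degree $m-2$. Indeed, the transposed map is multiplication of polynomials in $\xi$ by the transposed symbol, which is injective by (b).

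All these spaces are completely reducible $CO$-modules. So we can choose an equivariant right inverse $R$ of $L^-$, and invariant subspaces $\cH_m$ with
$$\cS_m\cap\ker L^-=(\cS_m\cap\ker L)\oplus\cH_m .$$
The eigenvalues of $A$ on $\cS_m$ tend to zero as $m\to\infty$. Therefore the $A$-invariant elements of $\bigoplus_{m\geq2}\cH_m$ form a finite dimensional $Z$-module, which we denote by $\cH$. The operator $L^+$ is injective on $\cH$.

\begin{prop}\label{models}
There is a polynomial map $v\mapsto G_v$ from $\cH$ to the self-dual metrics on $\R^4$ with polynomial coefficients such that
$$G_v=g_0+v+O(|v|^2),\qquad B\cdot G_v=G_{B\cdot v}\quad(B\in Z).$$
The metric $G_v$ is conformally flat only for $v=0$.
\end{prop}
{\bf Proof}. Let $\pi$ be the projection onto the anti-self-dual Weyl tensors of $g_0$. For $g$ near $g_0$, the equations $\pi W^-(g)=0$ and $W^-(g)=0$ are equivalent. Write $\pi W^-(g_0+h)=L^-h+Q(h)$ and consider the equation
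$$h=v-RQ(h)$$
for a formal series $h\in\prod_{m\geq2}\cS_m$. Since $Q$ is at least quadratic, the term of degree $m$ in $RQ(h)$ involves only the terms of $h$ of degree at most $m-2$. Hence there is a unique solution. It depends polynomially and $Z$-equivariantly on $v$, and it satisfies $\pi W^-(g_0+h)=0$ formally.

In particular $A\cdot h=h$, so $h$ is a polynomial of bounded degree. The determinant of $G_v=g_0+h$ is invariant under the contraction $A$, hence constant. Thus $G_v$ is a metric on all of $\R^4$. It is real analytic and $W^-(G_v)$ has zero Taylor series, so $G_v$ is self-dual. If $v\neq0$, the lowest term of $W^+(G_v)$ is the image under $L^+$ of the lowest term of $v$, which is not zero. {\it Q.E.D.}

We obtain a real algebraic set
$$\mathcal{V}_A=\{(B,v)\in Z\times\cH:\ B\cdot v=v\}.$$
Each of its points near $(A,0)$ defines a self-dual Hopf manifold
$$M(B,v)=(\Rp,[G_v])/\langle B\rangle .$$

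We say that $A$ is {\it resonant} if its parameters $\rho,a,b$ satisfy
\begin{equation}\label{res}
\rho^{\,j+2}a^pb^q=1
\end{equation}
for some integers with $j\geq0$, $|p|\leq j+4$, $|q|\leq j$ and $p\equiv q\equiv j \pmod 2$.

\begin{prop}\label{resonance}
The space $\cH$ is non-zero if and only if $A$ is resonant. If $|a|,|b|\geq1$ and $\rho|a|^2<1$, then $A$ is not resonant.
\end{prop}
{\bf Proof}. The operator $L^+$ embeds $\cH_{j+2}\otimes\mathbb{C}$ in $S^4E_+\otimes S^j(E_+\otimes E_-)$, and the scalar $\rho$ acts on $\cH_{j+2}$ by $\rho^{\,j+2}$. So the eigenvalues of $A$ on $\cH_{j+2}$ are among the left-hand sides of (\ref{res}).

Conversely, the plane wave $x_2^{j+2}dy_2^2$ lies in $\ker L^-$. Its curvature is a non-zero multiple of $x_2^j(dx_2\wedge dy_2)^{\otimes2}$, which generates $S^{j+4}E_+\otimes S^jE_-$. All the numbers in (\ref{res}) occur as eigenvalues on this module. This proves the first statement.

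For the second, the left-hand side of (\ref{res}) has modulus at most $(\rho|a||b|)^j(\rho|a|^2)^2$, and $\rho|a||b|<1$ because $A$ is a contraction. {\it Q.E.D.}

\section{Wave operators with unbounded null bicharacteristics}

The next estimate is obtained by the positive commutator method with an escape function. It is in the spirit of the high regularity estimates at radial points of Melrose \cite{Melrose} and Vasy \cite{Vasy}. For the effect of incomplete null geodesics on wave operators of closed manifolds, see also \cite{CL}. Norms of covectors and Sobolev norms $\|\cdot\|_s$ refer to auxiliary positive definite metrics.

\begin{prop}\label{estimate}
Let $P_0$ be a second order differential operator on a Hermitian bundle over a closed manifold, with real scalar principal symbol $p$. Suppose that every integral curve of the Hamiltonian field $H_p$ in $\{p=0,\ \xi\neq0\}$ is unbounded. Then for every large enough $s$ there is a constant $C$ such that
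$$\|u\|_s\leq C\,(\|Pu\|_{s-1}+\|u\|_0)$$
for all smooth $u$ and all second order operators $P$ with real scalar principal symbol in a $C^\infty$-neighbourhood of $P_0$.
\end{prop}
{\bf Proof}. The operator $i(P^*-P)$ has order one. Let $\sigma$ be its principal symbol, which is Hermitian. Choose $c>1$ such that $|\sigma|\leq(c-1)|\xi|$ for all $P$ near $P_0$.

Let $\Phi_r$ be the flow of $H=|\xi|^{-1}H_p$. It is complete and commutes with dilations of $\xi$. By the hypothesis and the compactness of the set of null unit covectors, there are $T,r_0>0$ with the following property: for every null $\xi$, the inequality $|\Phi_r\xi|\geq2|\xi|$ holds on a subinterval of $[-T,T]$ of length $r_0$.

Put $m=2s-1$ and
$$f(\xi)=\int_{-T}^T{\rm sgn}(r)\,e^{-c|r|}|\Phi_r\xi|^m\,dr,\qquad
I(\xi)=\int_{-T}^Te^{-c|r|}|\Phi_r\xi|^m\,dr .$$
Then $|f|\leq I$, and integration by parts gives
$$Hf=cI-2|\xi|^m+e^{-cT}\big(|\Phi_T\xi|^m+|\Phi_{-T}\xi|^m\big).$$
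Take $s$ so large that $r_0e^{-cT}2^m\geq3$. Then $I\geq3|\xi|^m$ on the null cone, and there
$$H_pf+f\sigma\geq|\xi|\,(I-2|\xi|^m)\geq|\xi|^{2s}.$$
By homogeneity, for a large constant $C_1$ we have
\begin{equation}\label{pos}
H_pf+f\sigma+C_1p^2|\xi|^{2s-4}\geq\tfrac12|\xi|^{2s}
\end{equation}
for all $\xi\neq0$. With a smaller constant on the right, this remains true when $p$ is replaced by the principal symbol of a nearby operator $P$.

Let $O$ be a self-adjoint pseudodifferential operator with principal symbol $f\,Id$, and let $\Delta$ be an auxiliary positive Laplacian. The left-hand side of (\ref{pos}) is the principal symbol of
$$i(P^*O-OP)+C_1P^*(1+\Delta)^{s-2}P .$$
G{\aa}rding's inequality now gives, uniformly in $P$,
$$\|u\|_s^2\leq C\big(\|Pu\|_{s-1}\|u\|_s+\|Pu\|_{s-2}^2+\|u\|_{s-1/2}^2\big).$$
The result follows by interpolation. {\it Q.E.D.}

\begin{lm}\label{escape}
The hypothesis of Proposition \ref{estimate} holds for $p(\xi)=g^{-1}(\xi,\xi)$, where $g$ is any metric in the conformal class of $M_A$.
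\end{lm}
{\bf Proof}. As unparametrized curves in the cotangent bundle, null bicharacteristics depend only on the conformal class. On $\Rp$ they are lines or rays carrying a constant covector $\xi\neq0$. Each of them meets $A^{-n}D$ for arbitrarily large $n$, where $D$ is a compact fundamental set. At such a point, the norm of the corresponding covector on $M_A$ is comparable to $|\xi\circ A^{-n}|$, which tends to infinity. {\it Q.E.D.}

\section{The linearized equations}

We begin with a removable singularity lemma, of a kind familiar from the theory of operators with constant coefficients \cite{Hormander}. Let $\Box$ be the wave operator of $g_0$.

\begin{lm}\label{removable}
Let $u$ be a smooth solution of $\Box u=0$ on $\Rp$, with $u=O(|x|^{-k})$ near $0$ for some $k$. Then $u$ extends smoothly to $\R^4$.
\end{lm}
{\bf Proof}. The growth bound allows us to choose a compactly supported distribution $w$ which is smooth off the origin and equals $u$ in a punctured neighbourhood of it. Then
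$$\Box w=q(D)\delta+f$$
for a polynomial $q$ and some $f\in C_c^\infty(\R^4)$. Taking Fourier transforms, we find $q=-\hat f$ on the real null cone. So $q$ tends to zero along every null ray, and hence vanishes on the cone.

The symbol of $\Box$ is an irreducible indefinite quadratic form, so it divides $q$. After subtracting from $w$ a distribution supported at $0$, we may therefore assume that $\Box w=f$. If $\mathcal{E}$ is a fundamental solution of $\Box$, then $w=\mathcal{E}*f$ is smooth. {\it Q.E.D.}

By Ehresmann's theorem, for $B\in CO$ near $A$ there are diffeomorphisms $\Psi_B$ of $\Rp$, depending smoothly on $B$, with
$$\Psi_A=Id,\qquad \Psi_B\circ A=B\circ\Psi_B .$$
For $X$ in the Lie algebra $\mathfrak z$ of $Z$, let $Y_X$ be the derivative of $\Psi_{\exp(tX)A}$ at $t=0$. This vector field satisfies $A^*Y_X-Y_X=X$, so $KY_X$ descends to $M_A$. Put
$$\cT=\{v+KY_X+KY:\ v\in\cH,\ X\in\mathfrak z,\ Y\ \mbox{a vector field on}\ M_A\}.$$
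Fix also a smooth function $N$ on $\Rp$ with $N\circ A=N+1$.

The next proposition has two parts. It says that $\cT$ is the space of all infinitesimal self-dual deformations. It also detects the obstruction which will produce the equation $B\cdot v=v$.

\begin{prop}\label{linear}
Let $h$ be a smooth $A$-invariant trace-free symmetric tensor on $\Rp$, and let $e\in\cH$. If $L^-(h-Ne)=0$, then $e=0$ and $h\in\cT$.
\end{prop}
{\bf Proof}. Consider the linearized tractor curvature of $h-Ne$. Its components in a parallel tractor frame of $\R^4$ are closed $2$-forms by the Bianchi identity, and they are self-dual by (c). Hence their coefficients are killed by $\Box$. Since $h$ and $e$ are $A$-invariant, these coefficients grow at most like a power of $1/|x|$ at the origin. By Lemma \ref{removable},
$$u=L(h-Ne)=L^+(h-Ne)$$
extends smoothly to $\R^4$. It satisfies
$$A^*u-u=-L^+e .$$

The right-hand side is a polynomial. So for large $k$ the tensor $\partial^ku$ is $A$-invariant. But for large $k$, the iterates of $A^*$ send every continuous tensor of this type to zero. Thus $\partial^ku=0$ and $u$ is a polynomial. As $A^*$ is semisimple on polynomials, the invariant element $L^+e$ can lie in the image of $A^*-1$ only if it vanishes. Therefore $e=0$ and $A^*u=u$.

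Let $h'$ be the Taylor polynomial of $h$ of order $\deg u+2$ at some point of $\Rp$. The operator $L$ is homogeneous with constant coefficients, so $Lh'=u$. Projecting $h'$ to the $A$-invariant polynomials, and discarding its component in $\ker L$, we obtain $v\in\cH$ with $Lv=u$.

Since $\Rp$ is simply connected, (a) gives $h-v=KY$ for a vector field $Y$ on $\Rp$. Moreover $X=A^*Y-Y$ lies in $\mathfrak{so}(3,3)$. By semisimplicity, we can add an element of $\mathfrak{so}(3,3)$ to $Y$ so as to make $X$ invariant under $A$. A contraction fixes no non-zero translation or special conformal field, so $X\in\mathfrak z$. Then $Y-Y_X$ is $A$-invariant, and $h\in\cT$. {\it Q.E.D.}

\section{Self-dual deformations of Hopf manifolds}

Closeness of conformal structures is understood in the $C^\infty$ topology.

\begin{thm}\label{local}
Let $A\in CO$ be a semisimple contraction. Every self-dual conformal structure on $M_A$ sufficiently close to the flat one is isomorphic to $M(B,v)$ for some $(B,v)\in\mathcal{V}_A$ near $(A,0)$.

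In particular, all such structures are conformally flat if and only if $A$ is not resonant.
\end{thm}
{\bf Proof}. Fix a metric $g_A=\varphi g_0$ on $M_A$. We represent each nearby conformal class by its metric $g$ with ${\rm tr}_{g_A}g=4$. Differences of such metrics are trace-free, and after division by $\varphi$ we identify them with $A$-invariant tensors on $\Rp$.

(1) {\it A family of approximate solutions}.

Let $\tau=(B,v)$ range over a neighbourhood of $\tau_0=(A,0)$ in $Z\times\cH$. We do not require $B\cdot v=v$. The action of $B$ on $\cH$ is close to the identity. Write it as $\exp X_B$ with $X_B$ small, and put
$$e(\tau)=X_Bv .$$
Then $\tau\in\mathcal{V}_A$ if and only if $e(\tau)=0$.

Set $N_B=N\circ\Psi_B^{-1}$ and $v(x)=\exp(-N_B(x)X_B)\,v$. We have $B\cdot v(Bx)=v(x)$. By Proposition \ref{models}, the map $B$ is therefore conformal for the metric
$$x\mapsto G_{v(x)}(x).$$
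Pulling this metric back by $\Psi_B$ and normalizing, we obtain a metric $g_\tau$ on $M_A$ which depends smoothly on $\tau$. If $e(\tau)=0$, it represents $M(B,v)$. The derivative of $\tau\mapsto g_\tau$ at $\tau_0$ is $(X,v)\mapsto KY_X+v$.

With $\phi(z)=(1-e^{-z})/z$, we have
$$v(x)=v-N_B\,\phi(N_BX_B)\,e(\tau).$$
On a compact fundamental set, regard this as a smooth function of independent variables $B,v,e$. The resulting metric is self-dual when $e=0$. Hence, in every $C^k$ norm,
\begin{equation}\label{error}
W^-(g_\tau)=-L^-(Ne(\tau))+O\big(|\tau-\tau_0|\,|e(\tau)|\big).
\end{equation}

(2) {\it Gauge fixing}.

Let $g_n\to g_A$ be a sequence of self-dual metrics. It suffices to prove the first assertion for all large $n$.

Let $K^*$ be the adjoint of $K$ for an auxiliary Riemannian metric. By Lemma \ref{symbol}, $K^*K$ is elliptic. The space $\cT$ is the sum of the image of $K$ and a finite dimensional space. So its $L^2$-orthogonal complement $\cT^\perp$ is defined by $K^*h=0$ and finitely many further linear conditions.

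As in Ebin's slice theorem \cite{Ebin}, we impose these conditions on the difference between $g_\tau$ and the normalized pull-back of $g_n$ by $\exp Y$. The unknowns are a small vector field $Y$ and $\tau$. By step (1), the linearization in $(Y,\tau)$ is surjective. The implicit function theorem in H\"older spaces gives solutions, and elliptic regularity shows that they converge to $(0,\tau_0)$ in $C^\infty$. Replacing $g_n$ by these pull-backs, we may thus assume that
$$h_n=g_n-g_{\tau_n}\in\cT^\perp,\qquad\tau_n\to\tau_0,\qquad h_n\to0\ \mbox{ in }C^\infty .$$
Put $e_n=e(\tau_n)$. We shall prove that $h_n=0$ and $e_n=0$ for large $n$.

(3) {\it The a priori estimate}.

Fix a large integer $s$. Below, $C$ denotes constants and $\varepsilon_n$ denotes sequences tending to zero. Both may depend on $s$. Let $F_n=F(g_n)-F(g_{\tau_n})$. Since $g_n$ is self-dual, (\ref{wave}) gives
$$P_{g_n}F_n=(P_{g_{\tau_n}}-P_{g_n})F(g_{\tau_n})-D_{g_{\tau_n}}W^-(g_{\tau_n}).$$
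The coefficients of $P_g$ involve three derivatives of $g$, and $F(g_{\tau_n})\to0$ in $C^\infty$. Together with (\ref{error}), this yields
$$\|P_{g_n}F_n\|_{s-1}\leq\varepsilon_n\|h_n\|_{s+2}+C|e_n| .$$
We also have $\|F_n\|_0\leq C\|h_n\|_3$. By Lemma \ref{escape} and Proposition \ref{estimate}, for large $n$,
\begin{equation}\label{Fest}
\|F_n\|_s\leq\varepsilon_n\|h_n\|_{s+2}+C\big(|e_n|+\|h_n\|_3\big).
\end{equation}

The Weyl component of $F_n$ differs from $Lh_n$ by a term of $H^s$ norm at most $\varepsilon_n\|h_n\|_{s+2}$. By Lemma \ref{symbol}, the operator $h\mapsto(Lh,\nabla K^*h)$ has injective symbol. Since $K^*h_n=0$, the elliptic estimate gives
$$\|h_n\|_{s+2}\leq C\big(\|F_n\|_s+\|h_n\|_0\big)+\varepsilon_n\|h_n\|_{s+2}.$$
Insert (\ref{Fest}) and interpolate. For every large $s$ and all $n\geq n(s)$, we obtain
\begin{equation}\label{compact}
\|h_n\|_{s+2}\leq C\mu_n,\qquad\mbox{where}\quad\mu_n=\|h_n\|_0+|e_n| .
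\end{equation}

(4) {\it Passage to the limit}.

Suppose that $\mu_n\neq0$ for infinitely many $n$. By (\ref{compact}), a subsequence of $(h_n,e_n)/\mu_n$ converges in $C^\infty$ to a pair $(h,e)$ with
$$h\in\cT^\perp,\qquad\|h\|_0+|e|=1 .$$
On the other hand,
$$0=W^-(g_n)=W^-(g_{\tau_n})+L^-h_n+o(\mu_n).$$
Dividing by $\mu_n$ and using (\ref{error}), we get $L^-(h-Ne)=0$. Proposition \ref{linear} now gives $e=0$ and $h\in\cT$. Hence $h=0$, a contradiction. Thus $g_n=g_{\tau_n}$ with $\tau_n\in\mathcal{V}_A$ for all large $n$.

Finally, if $A$ is not resonant, then $\cH=0$ by Proposition \ref{resonance}, and every $M(B,v)$ is flat. If $A$ is resonant, the manifolds $M(A,v)$ with small $v\neq0$ are non-flat by Proposition \ref{models}. {\it Q.E.D.}

\begin{thm}\label{main}
Let $M$ be a self-dual Hopf manifold. Every self-dual conformal structure on $M$ sufficiently close to the given one is isomorphic to a self-dual Hopf manifold whose metric has polynomial coefficients. In particular, it is real analytic and has a non-zero conformal Killing field.
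\end{thm}
{\bf Proof}. Let $M$ be defined by $G$ and $B$. After a linear change of coordinates, $G(0)=g_0$ and $B\in CO$. Let $A$ be the semisimple part of $B$. The Jacobson--Morozov theorem, applied in the reductive group $Z$, shows that $B$ has conjugates in $CO$ arbitrarily close to $A$. Pass to such a conjugate $B'$, transforming $G$ accordingly.

Next replace $G(x)$ by $G(tx)$ with $t>0$ small. This does not change the isomorphism class of $M$, and it makes $G$ as close to $g_0$ on compact sets as we please. By means of $\Psi_{B'}$, we have identified $M$ with a structure in the interior of the neighbourhood provided by Theorem \ref{local}. That theorem then applies to all structures near $M$.

For the last statement, consider $M(B,v)$ and the Zariski closure of $\langle B\rangle$ in $CO$. This group is abelian, has positive dimension and fixes the polynomial $G_v$. Its Lie algebra therefore descends to conformal Killing fields on $M(B,v)$. {\it Q.E.D.}

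{\bf Example}. Let $A$ multiply $x_1,y_1$ by $\beta^3$ and $x_2,y_2$ by $\beta$, where $0<\beta<1$. Then $\rho=\beta^2$, $a=\beta^{-1}$ and $b=1$, so the only resonance is $j=q=0$, $p=4$. The space $\cH$ is one-dimensional, and we may take
$$G_v=g_0+v\,(x_2dy_2-y_2dx_2)^2 .$$
For $v\neq0$ this is, up to sign and a change of coordinates, the plane wave used in \cite{Frances}. So every self-dual structure near $M_A$ is either flat or a quotient of this plane wave.

\section{Para-hyperhermitian structures on Hopf surfaces}

The quaternionic Hopf surfaces of \cite{DGMY} are the quotients of $\mathbb{C}^2\setminus\{0\}$ by $(z_1,z_2)\mapsto(\alpha z_1,\overline\alpha z_2)$, where $|\alpha|>1$. Their standard para-hyperhermitian metric is conformal to $|dz_1|^2-|dz_2|^2$.

\begin{cor}\label{quat}
On a quaternionic Hopf surface, every metric sufficiently close to the standard one which is self-dual for either orientation is conformally isometric to $M_B$ for some $B\in CO$. In particular, this holds for all nearby para-hyperhermitian metrics.
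\end{cor}
{\bf Proof}. The contraction is semisimple and its eigenvalues have equal moduli, so $|a|=|b|=1$. By Proposition \ref{resonance} it is not resonant, for either orientation. Now apply Theorem \ref{local}. {\it Q.E.D.}

\begin{rem}
The infinite dimensional family on these surfaces in \cite[Theorem 9]{DGMY} is obtained by adding $i\partial\overline\partial\varphi(z_1)$ to a fundamental form. Such a term is smooth at $z_1=0$, so it is invariant under $z_1\mapsto\alpha z_1$ only when it vanishes. Corollary \ref{quat} shows that no other construction can give such a family near the standard metric.
\end{rem}

The order $s$ in Proposition \ref{estimate} depends on $A$. This reflects a real phenomenon: no finite degree of differentiability suffices for all Hopf manifolds.

\begin{prop}
For every $k\geq2$ there is a Hopf surface $M_A$ with the following properties.
\begin{enumerate}
\item[$(i)$] Every smooth self-dual metric $C^\infty$-close to the flat one is conformally flat.
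\item[$(ii)$] There are para-hyperhermitian metrics of class $C^k$, depending on an arbitrary function of one variable, which are arbitrarily $C^k$-close to the flat one and are not conformally flat.
\end{enumerate}
\end{prop}
{\bf Proof}. Choose $0<\beta<1$ and an irrational number $\kappa>k+1$. Let $A$ multiply $x_1,y_1$ by $\beta^\kappa$ and $x_2,y_2$ by $\beta$. A resonance would give
$$(j+2)(\kappa+1)=p(\kappa-1),$$
which is impossible for irrational $\kappa$. So $(i)$ follows from Theorem \ref{local}.

Let $f(x_2,y_2)$ be positively homogeneous of degree $\kappa-1$, with arbitrary smooth values on the unit circle. Then $f$ is of class $C^k$ on the plane. The forms
$$\Omega_\lambda=(dx_1+\lambda dy_1)\wedge(dx_2+\lambda dy_2)+f\,dx_2\wedge dy_2$$
are closed and decomposable, and $A^*\Omega_\lambda=\beta^{\kappa+1}\Omega_\lambda$. They define the para-hyperk\"ahler wave
$$g_0-f\,dy_2^2,$$
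a metric of a classical type (see \cite{DW}). Its conformal class and its para-hypercomplex structure descend to $M_A$. Its Weyl tensor is a non-zero constant multiple of
$$\frac{\partial^2f}{\partial x_2^2}\,(dx_2\wedge dy_2)^{\otimes2}.$$
Taking $f$ small with $\partial^2f/\partial x_2^2\not\equiv0$ proves $(ii)$. {\it Q.E.D.}

\end{document}
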